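\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\van}{\text{\rm van}}
\renewcommand{\Im}{\text{\rm Im}}

\begin{document}
\title[Monodromy via pairs of points]
{Monodromy of hypersurfaces through a subvariety\\
via pairs of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The smooth hypersurfaces through a fixed subscheme of a smooth
projective variety define a monodromy representation on the part of
their vanishing cohomology which is orthogonal to the subscheme.
Otwinowska and Saito proved its irreducibility under an explicit
bound on the degree, and Di~Gennaro and Franco reached the optimal
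bound. We give a short proof of absolute irreducibility, with the
optimal bound, by applying Deligne's invariant cycle theorem to the
fiber square of the universal family. It uses no Lefschetz pencil,
no degeneration and no induction on the dimension.
\end{abstract}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
By classical Lefschetz theory, the monodromy of the smooth
hyperplane sections of a smooth projective variety acts irreducibly
on their vanishing cohomology. This is the usual route to the
Noether--Lefschetz theorem. If the hypersurfaces are required to
pass through a fixed subvariety, its components may contribute new
invariant classes. The question is whether the representation is
still irreducible once these are set aside.

To be precise, fix an irreducible smooth complex projective variety
$Y\subset\bP^{N}$ of dimension $m+1\ge 1$, a closed subscheme $Z$
with ideal sheaf $\cI_{Z}\subset\cO_{Y}$, and an integer $\delta>0$
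for which $\cI_{Z}(\delta)$ is globally generated. Write
$Z_{\{j\}}$ for the set of points at which $Z$ has embedding
dimension $j$, and suppose that
$$
\dim Z_{\{j\}}\le m-j\quad\text{whenever }Z_{\{j\}}\ne\emptyset.
\leqno(0.1)
$$
For $d>\delta$ this is the condition under which $|\cI_{Z}(d)|$ has
a smooth member $X$, see [7] and [9, Sect.~1]. We shall need only
the inequality $2\dim Z\le m$, which one gets by applying (0.1) at
the general points of the components of $Z$.

The vanishing cohomology $H^{m}(X,\bQ)^{\van}$ consists of the
classes orthogonal to the image of $H^{m}(Y,\bQ)$ for the
intersection form $\langle u,v\rangle=\int_{X}u\cup v$. Let the
$Z_{i}$ be the irreducible components of $Z$ of dimension $m/2$, if
there are any, and put
$$
H^{m}(X,\bQ)_{\bot Z}^{\van}=
\{u\in H^{m}(X,\bQ)^{\van}:\langle u,[Z_{i}]\rangle=0
\text{ for all }i\}.
$$
The monodromy of the family of smooth members of $|\cI_{Z}(d)|$ acts
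on this space. Otwinowska [8] conjectured that the action is
irreducible for every $d\ge\delta+1$, and proved this for large $d$.
Voisin settled the case of a smooth $Z$ by blowing it up, see
[9,~(1.6)]. The main result of Otwinowska and Saito is the
following.

\medskip\noindent
{\bf 0.2.~Theorem} [9, Th.~0.4].
{\it The representation $H^{m}(X,\bQ)_{\bot Z}^{\van}$ is
irreducible for $d\ge\delta+2$. The same is true for $d=\delta+1$
if a general hyperplane section of $Y$ carries a nonzero holomorphic
$m$-form.}

\medskip
They degenerate $X$ to a union of two hypersurfaces, and show by
induction on $m$ that the graded pieces of the limit mixed Hodge
structure are linked by nonsplit extensions. Di~Gennaro and Franco
then proved the whole conjecture, and pointed out that it fails for
$d=\delta$.

\medskip\noindent
{\bf 0.3.~Theorem} [4].
{\it The representation $H^{m}(X,\bQ)_{\bot Z}^{\van}$ is
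irreducible for $d\ge\delta+1$.}

\medskip
Theirs is the simplest earlier proof that we know. An induction on
$m$, using intersection cohomology, replaces $Z$ by a complete
intersection of codimension $2$. The new linear system maps $Y$ to a
variety with isolated singularities. They extend Lefschetz theory to
such varieties by following the Milnor fibers along the components
of the discriminant.

We shall obtain both theorems from the statement below, in which
nothing is assumed about the dimension or the singularities of $Z$.

\medskip\noindent
{\bf 0.4.~Theorem.}
{\it Let $Z$ be any Zariski closed subset of $Y$, let $\cL$ be a
line bundle on $Y$, and let $E\subset\Gamma(Y,\cL)$ be a vector
space of sections vanishing on $Z$. Suppose that

\smallskip\noindent
$(*)$\quad for any distinct $x,y\in Y\setminus Z$, some $P\in E$
satisfies $P(x)\ne 0$ and $P(y)=0$.

\smallskip\noindent
Let $S\subset E\setminus\{0\}$ be the open set of sections $P$ whose
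divisor $X_{P}$ is smooth, and let $X$ be one of these divisors.
Then
$$
V_{\bQ}=\{u\in H^{m}(X,\bQ)^{\van}:u|_{Z}=0
\text{ in }H^{m}(Z,\bQ)\}
$$
is an absolutely irreducible representation of $\pi_{1}(S)$.}

\medskip
The idea is to determine the invariant bilinear forms on
$H^{m}(X)$. Such a form is an invariant class on $X\times X$, so it
extends to the variety of triples $(x,y,P)$ with $x,y\in X_{P}$. By
$(*)$, the triples with $x\ne y$ and $x,y\notin Z$ form an open set
in a vector bundle over an open set of $Y\times Y$. It follows that,
away from $Z$, our class is the sum of a class from $Y\times Y$ and
a multiple of the diagonal. Only the diagonal is seen by $V_{\bQ}$,
and semisimplicity then gives the theorem. The deep results that we
quote are general theorems of Hodge theory, chiefly Deligne's
semisimplicity theorem, which is also used in [4] and [9], and the
invariant cycle theorem on which Deligne's proof of it rests.

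The use of pairs of points has several precedents. For $m=0$ our
argument is the classical proof that the monodromy of the hyperplane
sections of a curve is doubly transitive [1, Ch.~III, \S 1]. The
closest analogue in higher dimension is Katz's method of moments
([5], [6, Ch.~1]). There one works over a finite field with a space
of functions which separates points, and finds the invariants in
tensor powers by counting points. The same geometry lies behind the
inversion formula for Brylinski's Radon transform [2], and Voisin
[11] used the fiber square of the universal complete intersection to
study Chow groups. The fact that $|\cI_{Z}(\delta+1)|$ embeds
$Y\setminus Z$ already appears in [9,~(1.6)]. What we add is that,
in the computation on the fiber square, $Z$ can simply be deleted.
Neither its blow-up nor the discriminant has to be understood.

Condition $(*)$ is immediate for $\Gamma(Y,\cI_{Z}(d))$ when
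$d>\delta$, and we get

\medskip\noindent
{\bf 0.5.~Corollary.}
{\it Let $Z$ satisfy {\rm (0.1)}, let $\cI_{Z}(\delta)$ be globally
generated, and let $d\ge\delta+1$. Then the monodromy representation
on $H^{m}(X,\bQ)_{\bot Z}^{\van}$ is absolutely irreducible. In
particular, Theorems {\rm (0.2)} and {\rm (0.3)} hold.}

\medskip
Sect.~1 states the results from Hodge theory that we use. The
invariant forms are computed in Sect.~2, and Theorem (0.4) and
Corollary (0.5) are deduced in Sect.~3.

\medskip
Varieties are separated and of finite type over $\bC$, and open
means Zariski open. Cohomology has complex coefficients unless
others are indicated, and Tate twists are omitted. The zero
representation is counted as irreducible. (It does occur, for
instance for quadric surfaces through a line in $\bP^{3}$.)

\bigskip\bigskip
\centerline{\bf 1. Weights and Invariant Classes}

\bigskip\noindent
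This section lists the facts that we quote, and draws one
consequence from them. They are usually stated over $\bQ$, and carry
over to $\bC$ by extension of scalars.

\medskip\noindent
{\bf 1.1.~Classes of lowest weight.}
For a smooth variety $M$, let $W_{k}H^{k}(M)\subset H^{k}(M)$ be the
lowest step of the weight filtration. It is preserved by pull-back
under morphisms of smooth varieties [3, II, 3.2.5]. If $M$ is a
dense open subset of a smooth complete variety $\overline{M}$, then
$$
W_{k}H^{k}(M)=\Im\bigl(H^{k}(\overline{M})\to H^{k}(M)\bigr),
\leqno(1.1.1)
$$
see [3, II, 3.2.17]. Such an $\overline{M}$ always exists, by the
theorems of Nagata and Hironaka.

\medskip\noindent
{\bf 1.2.~Smooth projective families.}
Let $S$ be a smooth connected variety. Let $\cX$ be a closed
subvariety of $\bP^{n}\times S$ which is smooth over $S$, and let
$X$ be a fiber. The action of $\pi_{1}(S)$ on $H^{k}(X)$ has the
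following properties.

\smallskip\noindent
(a) Every invariant class is the restriction of a class in
$W_{k}H^{k}(\cX)$. This is the global invariant cycle theorem
[3, II, 4.1.1], combined with (1.1.1).

\smallskip\noindent
(b) The representation $H^{k}(X)$ is semisimple [3, II, 4.2.6].

\smallskip\noindent
(c) There is an invariant bilinear form $Q$ on $H^{k}(X)$ whose
restriction to every Hodge substructure is nondegenerate. Namely,
take the polarization given by the Lefschetz decomposition and the
Hodge--Riemann relations [10, Ch.~6]. It is invariant because the
hyperplane class is.

\medskip\noindent
{\bf 1.3.~Lemma.}
{\it Let $C$ be an open subset of an irreducible smooth projective
variety $M$, let $K\to C$ be an algebraic vector bundle, and let
$K'$ be an open subset of $K$. Then every class in $W_{k}H^{k}(K')$
is the pull-back of a class in $H^{k}(M)$.}

\medskip\noindent
{\it Proof.}
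We may suppose that $K'$ is nonempty, hence dense in $K$. Consider
the pull-back maps
$$
H^{k}(M)\to W_{k}H^{k}(C)\to W_{k}H^{k}(K)\to W_{k}H^{k}(K').
$$
The first is surjective by (1.1.1). The second is bijective, its
inverse being the pull-back by the zero section. The third is
surjective by (1.1.1), because a smooth compactification of $K$ is
also one of $K'$. The lemma follows.

\bigskip\bigskip
\centerline{\bf 2. The Fiber Square}

\bigskip\noindent
Throughout this section the hypotheses are those of Theorem (0.4),
and $V=V_{\bQ}\otimes\bC$. We describe the invariant classes on
$X\times X$, and then the bilinear forms which they induce on $V$.

\medskip\noindent
{\bf 2.1.~Incidence varieties.}
The variety $S$ is smooth and connected, being open in $E$. The
universal family and its fiber square,
$$
\aligned
\cX&=\{(x,P)\in Y\times S:P(x)=0\},\\
\cX\times_{S}\cX&=\{(x,y,P)\in Y\times Y\times S:P(x)=P(y)=0\},
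\endaligned
$$
are smooth and projective over $S$, with fibers $X$ and $X\times X$
over the base point. Let $q:\cX\times_{S}\cX\to Y\times Y$ be the
projection. We delete $Z$ by setting
$$
U=X\setminus Z,\quad \cU=\cX\setminus(Z\times S),\quad
T=\cU\times_{S}\cU.
$$
The relative diagonal $\Delta\simeq\cU$ is a closed subvariety of
$T$ of codimension $m$, and it is smooth over $S$.

Condition $(*)$ has two consequences. First, the evaluation
$E\to\cL|_{x}$ is surjective for $x\in Y\setminus Z$. Its kernels
form a vector bundle over the irreducible variety $Y\setminus Z$,
and $\cU$ is the open subset of this bundle where $P\in S$. Hence
$$
\Delta\text{ is connected.}
\leqno(2.1.1)
$$
Secondly, let $C\subset Y\times Y$ be the open set of pairs of
distinct points of $Y\setminus Z$. The evaluation
$E\to\cL|_{x}\oplus\cL|_{y}$ is surjective for $(x,y)\in C$, so its
kernels form a vector bundle $K$ over $C$. Imposing again the
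condition $P\in S$, we see that
$$
T\setminus\Delta\text{ is an open subset of }K.
\leqno(2.1.2)
$$

\medskip\noindent
{\bf 2.2.~Proposition.}
{\it Let $\xi\in H^{2m}(X\times X)$ be invariant under $\pi_{1}(S)$,
and let $\Delta_{X}$ be the diagonal of $X\times X$. There are
$\beta\in H^{2m}(Y\times Y)$ and $c\in\bC$ such that
$$
\eta:=\xi-\beta|_{X\times X}-c\,[\Delta_{X}]
$$
restricts to zero on $U\times U$.}

\medskip\noindent
{\it Proof.}
By (1.2)(a), $\xi$ is the restriction of a class
$\tilde{\xi}\in W_{2m}H^{2m}(\cX\times_{S}\cX)$. The restriction of
$\tilde{\xi}$ to $T\setminus\Delta$ lies in
$W_{2m}H^{2m}(T\setminus\Delta)$. By (2.1.2) and Lemma (1.3), there
is $\beta\in H^{2m}(Y\times Y)$ such that $\tilde{\xi}-q^{*}\beta$
vanishes on $T\setminus\Delta$. The Gysin exact sequence
$$
H^{0}(\Delta)\to H^{2m}(T)\to H^{2m}(T\setminus\Delta)
$$
and (2.1.1) now show that
$$
(\tilde{\xi}-q^{*}\beta)|_{T}=c\,[\Delta]\quad
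\text{for some }c\in\bC.
$$
Restrict this identity to the fiber $U\times U$ of $T\to S$. Since
$\Delta$ is smooth over $S$, it meets this fiber transversally, and
so $[\Delta]$ restricts to $[\Delta_{X}]|_{U\times U}$. This gives
$\eta|_{U\times U}=0$, as claimed.

\medskip\noindent
{\bf 2.3.~Proposition.}
{\it Let $B$ be a $\pi_{1}(S)$-invariant bilinear form on
$H^{m}(X)$. There is $c\in\bC$ such that
$B(u,v)=c\,\langle u,v\rangle$ for all $u,v\in V$.}

\medskip\noindent
{\it Proof.}
By Poincar\'e duality and the K\"unneth formula, there is a unique
class $\xi\in H^{m}(X)\otimes H^{m}(X)\subset H^{2m}(X\times X)$
such that
$$
B(u,v)=\int_{X\times X}\xi\cup(u\times v)\quad
\text{for }u,v\in H^{m}(X).
$$
It is invariant by uniqueness. Write
$\xi=\eta+\beta|_{X\times X}+c\,[\Delta_{X}]$ as in Proposition
(2.2). We compute the contributions of the three terms for
$u,v\in V$.

The sequence $H^{m}_{c}(U)\to H^{m}(X)\to H^{m}(Z)$ is exact, so $u$
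and $v$ come from classes $u',v'\in H^{m}_{c}(U)$. Therefore
$$
\int_{X\times X}\eta\cup(u\times v)=
\int_{U\times U}\eta|_{U\times U}\cup(u'\times v')=0.
$$
Next, $\beta$ is a sum of products $a\times b$ of homogeneous
classes on $Y$. Such a product contributes zero for reasons of
degree unless $a,b\in H^{m}(Y)$. In that case it contributes
$\pm\langle a|_{X},u\rangle\langle b|_{X},v\rangle$, which is zero
because $u$ lies in the vanishing cohomology. Finally,
$$
\int_{X\times X}[\Delta_{X}]\cup(u\times v)=\int_{X}u\cup v
=\langle u,v\rangle.
$$
Adding up, we get $B(u,v)=c\,\langle u,v\rangle$.

\bigskip\bigskip
\centerline{\bf 3. Irreducibility}

\bigskip\noindent
We now deduce the results announced in the Introduction from
Proposition (2.3), and note two variants.

\medskip\noindent
{\bf 3.1.~Proof of Theorem (0.4).}
Since $Z\times S\subset\cX\subset Y\times S$, the restriction maps
$H^{m}(Y)\to H^{m}(X)\to H^{m}(Z)$ are equivariant, with
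$\pi_{1}(S)$ acting trivially on the outer terms. They are also
morphisms of mixed Hodge structures [3, III, 8.2]. So $V$ is both a
subrepresentation and a Hodge substructure of $H^{m}(X)$. In
particular, the invariant form $Q$ of (1.2)(c) is nondegenerate on
$V$. We may suppose that $V\ne 0$.

Let $V'$ be a subrepresentation of $V$. By (1.2)(b) there is an
equivariant projector $p$ of $H^{m}(X)$ with image $V'$. Proposition
(2.3) applies to the two invariant forms $Q(u,v)$ and $Q(pu,v)$. On
$V$ both are multiples of the intersection form, and the first is
not zero. Hence there is $\lambda\in\bC$ such that
$$
Q(pu-\lambda u,v)=0\quad\text{for all }u,v\in V.
$$
As $pu-\lambda u$ belongs to $V$, it must vanish. Thus
$V'=p(V)=\lambda V$, which is $0$ or $V$. Theorem (0.4) is proved.

\medskip\noindent
{\bf 3.2.~Proof of Corollary (0.5).}
Take $\cL=\cO_{Y}(d)$ and $E=\Gamma(Y,\cI_{Z}(d))$. Let $x,y$ be
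distinct points of $Y\setminus Z$. There is a section $F$ of
$\cI_{Z}(\delta)$ with $F(x)\ne 0$, and there is a linear form
$\ell$ with $\ell(x)\ne 0$ and $\ell(y)=0$. Since $d-\delta\ge 1$,
the section $F\ell^{d-\delta}\in E$ vanishes at $y$ and not at $x$.
So $(*)$ holds, and Theorem (0.4) applies to the support of $Z$.

Since $2\dim Z\le m$, the space $H_{m}(Z,\bQ)$ is spanned by the
fundamental classes of the components $Z_{i}$ of dimension $m/2$,
and it is zero if there are none. A class $u\in H^{m}(X,\bQ)$
therefore restricts to zero on $Z$ if and only if
$\langle u,[Z_{i}]\rangle=0$ for all $i$. In other words,
$$
V_{\bQ}=H^{m}(X,\bQ)_{\bot Z}^{\van}.
$$
The smooth members of $|\cI_{Z}(d)|$ are parametrized by
$S/\bC^{*}$, and $\pi_{1}(S)$ acts through its quotient
$\pi_{1}(S/\bC^{*})$. Corollary (0.5) follows.

\medskip\noindent
{\bf 3.3.~Variants.}
(i) Let $\cL_{1},\cL_{2}$ be line bundles with
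$\cL_{1}\otimes\cI_{Z}$ globally generated and $\cL_{2}$ very ample.
The argument of (3.2) applies to
$E=\Gamma(Y,\cL_{1}\otimes\cL_{2}\otimes\cI_{Z})$, with a section of
$\cL_{2}$ in place of $\ell^{d-\delta}$. This gives the
generalization in [9,~(4.8)], without its hypotheses on $2$-jets or
on differential forms.

\smallskip\noindent
(ii) In Theorem (0.4) the sections need not vanish on $Z$. It is
enough that $Z\ne Y$ and that the set $D=X_{P}\cap Z$ be independent
of $P\in S$, provided $H^{m}(Z)$ is replaced by $H^{m}(D)$ in the
definition of $V$. Indeed, (2.1) and (2.2) are unchanged, and one
writes $D$ for $Z$ in (2.3) and (3.1).

For example, let $m\ge 1$, and let $D=\{F=R=0\}$ be the complete
intersection of two smooth divisors of degrees $k$ and $d$, where
$1\le k<d$. Take
$$
Z=\{F=0\},\quad E=\bC R+F\cdot\Gamma(Y,\cO_{Y}(d-k)).
$$
The sections $F\ell^{d-k}$ show that $(*)$ holds. A section in $S$
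is not a multiple of $F$, because two ample divisors on $Y$ always
meet. So its divisor cuts out $D$ on $Z$. In this way we also
recover [4, Th.~1.1].

\end{document}
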